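\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Bond percolation simulates only hyperedges that span triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gladkov and Zimin proved that bond percolation cannot approximately simulate a single hyperedge of size at least $3$, that is, site percolation on a star. We determine all finite hypergraphs that can be simulated for some choice of parameters in $(0,1)$: the hyperedges must have size at most $3$, and each one of size $3$ must span a triangle of ordinary edges. We bound the weight of such a hyperedge by the geometric mean of the weights of any two sides, and the constant in this bound is optimal. We also prove the conjecture of Gladkov and Zimin that the events $a\lr c$ and $b\lr c$ are nearly independent when the probability $\delta$ of $a\lr b\nlr c$ is small. Their covariance is at most $4\delta\log(1/\delta)$, which is optimal up to the constant.
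\end{abstract}

\section{Introduction}

A \emph{bond percolation} $\mu$ on a graph keeps each edge $e$ open with its own probability $p_e$, independently of the others. A \emph{hyperedge percolation} $\eta$ does the same with the hyperedges of a finite hypergraph $H=(V,E)$, and an open hyperedge joins all of its vertices. Our hyperedges have at least two vertices and have parameters $p_e<1$. The \emph{weight} of $e$ is
\[
J_e=-\log(1-p_e),
\]
and a set that is not a hyperedge has weight $0$.

Hyperedge percolation is a form of site percolation. Replace each hyperedge $e$ by an auxiliary site that is adjacent to the vertices of $e$ and open with probability $p_e$, and keep the vertices of $V$ always open. A single hyperedge of size $k$ then becomes site percolation on the star $K_{1,k}$.

\begin{definition}[Terminal law]
Given a finite list $T$ of vertices, called \emph{terminals}, the open clusters induce a random partition of $T$. Its distribution is the \emph{terminal law}. As in \cite{GZ}, adjacent letters denote vertices in one cluster and bars separate different clusters. So $ac$ is the event $a\lr c$, and the five partitions of three terminals are $abc$, $ab|c$, $ac|b$, $a|bc$ and $a|b|c$.
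\end{definition}

\begin{definition}[Simulation, following \cite{GZ}]
A law on the partitions of $T$ is \emph{exactly simulated} by bond percolation if it is the terminal law of a bond percolation on some graph. It is \emph{approximately simulated} if it is a limit of such laws. For a hyperedge percolation on $H=(V,E)$, these terms refer to its terminal law with $T=V$.
\end{definition}

Site percolation can simulate any bond percolation, by a construction of Fisher and Essam \cite{Fis,FE}. The main theorem of Gladkov and Zimin \cite{GZ} is that the converse fails even approximately: a single hyperedge of size $3$ or $4$ cannot be approximately simulated. For three terminals, this says that the three partitions $ab|c$, $ac|b$, $a|bc$ cannot all be rare unless $abc$ or $a|b|c$ is rare. Gladkov \cite[Theorem 1.3]{Gla} later obtained the same conclusion from the rarity of two of the three. Both papers leave the case of one rare partition as a conjecture \cite[Conjecture 6.3]{GZ}: if $\mu(ab|c)$ is small, then so is $\mu(abc)-\mu(ac)\mu(bc)$, uniformly over all graphs.

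Our first result passes from a single hyperedge to arbitrary hypergraphs.

\begin{theorem}\label{thm:class}
For a finite hypergraph $H$, the following are equivalent.
\begin{enumerate}
\item Some hyperedge percolation on $H$ with all $p_e\in(0,1)$ is exactly simulated by bond percolation.
\item Some hyperedge percolation on $H$ with all $p_e\in(0,1)$ is approximately simulated by bond percolation.
\item Every hyperedge of $H$ has size at most $3$, and the three pairs inside each hyperedge of size $3$ are themselves hyperedges of $H$.
\end{enumerate}
\end{theorem}

\noindent
In particular, one hyperedge of size at least $4$ rules out approximate simulation, however small its probability and whatever the other hyperedges are. Theorem~\ref{thm:class} is deduced from two new inequalities, Theorems~\ref{thm:four} and~\ref{thm:two}. The next result limits the weight of a $3$-hyperedge that does span a triangle.

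\begin{theorem}\label{thm:weights}
If a hyperedge percolation on $\{a,b,c\}$ is approximately simulated by bond percolation, then
\[
J_{abc}^2\le J_{ab}\,J_{ac}\,\min\{1,\,2J_{bc}\}.
\]
The constant $1$ is optimal: whenever $0<h<J$, some hyperedge percolation with $J_{ab}=J_{ac}=J$ and $J_{abc}>h$ is exactly simulated.
\end{theorem}

\noindent
This is proved in Section~\ref{sec:three}. Gladkov and Zimin measure the obstruction for three terminals by the supremum $\alpha_3$ of $\min\big(\mu(abc),\mu(a|b|c)\big)$, and they show that $0.29065\le\alpha_3\le0.369$. In Appendix~\ref{app} we obtain $\alpha_3\le0.331$.

Finally, we prove \cite[Conjecture 6.3]{GZ} with the optimal rate.

\begin{theorem}\label{thm:conj}
For $0<\delta<1$, let $\Delta(\delta)$ be the supremum of $\mu(abc)-\mu(ac)\mu(bc)$ over all bond percolations and vertices $a,b,c$ with $\mu(ab|c)=\delta$. Then
\[
\tfrac14\,\delta\log\frac1\delta\;\le\;\Delta(\delta)\;\le\;4\,\delta\log\frac1\delta .
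\]
\end{theorem}

\noindent
The upper bound follows from Theorem~\ref{thm:log}. The lower bound is read off from the gadget that Gladkov, Pak and Zimin \cite{GPZ} built to disprove the bunkbed conjecture.

All our inequalities are proved by varying the parameter of one edge at a terminal. The logarithmic derivatives of the separation probabilities turn out to be the conditional probabilities that Kozma and Nitzan \cite[Lemma 2]{KN} showed to be superadditive, using the inequality of van den Berg, H\"aggstr\"om and Kahn \cite{BHK}. Superadditivity makes suitable functions of the terminal law convex in the parameter, so the edge can be deleted or contracted. Induction on edges is a classical way to prove correlation inequalities (see \cite{G} for a recent use), and revealing the cluster of a terminal edge by edge is also the starting point of the decision trees in \cite{GZ,Gla}.

\section{Preliminary remarks}\label{sec:prelim}

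Graphs may have multiple edges, and loops are discarded. Call a bond percolation \emph{regular} if the graph is finite, the terminals are distinct and every $p_e<1$. The terminal law of a bond percolation on any countable graph is a limit of regular ones. Indeed, one can exhaust the graph by finite subgraphs, replace coinciding terminals by pendant vertices attached with parameter $1$, and slightly lower the parameters equal to $1$. So every approximately simulated law is a limit of regular terminal laws.

\begin{definition}[Separation]
For $S\subseteq T$, let $D_S$ be the event $S\nlr T\setminus S$ that no open path joins $S$ to $T\setminus S$, and let $I_S$ be its probability. We omit braces in subscripts.
\end{definition}

Clearly $I_S=I_{T\setminus S}$. In a hyperedge percolation with $T=V$,
\begin{equation}\label{eq:cut}
-\log I_S=\sum_{e\text{ meets both $S$ and }V\setminus S}J_e .
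\end{equation}

\begin{remark}[Gluing terminals]\label{rem:glue}
Split the terminals into classes and identify each class to a single terminal. If $S$ is a union of classes, the event $D_S$ is unchanged, since any path from $S$ to $T\setminus S$ contains one with no terminal in its interior. So an inequality between the probabilities of the events $D_S$ and their intersections may be applied to classes of terminals in place of terminals.
\end{remark}

Write $C_S$ for the set of edges lying on open paths that start in $S$. Our upper bounds rely on the following result.

\begin{theorem}[{\cite[Theorems 1.5 and 2.1]{BHK}}]\label{thm:BHK}
Let $S$ and $R$ be disjoint sets of vertices in a bond percolation on a finite graph. Conditionally on $S\nlr R$, any two functions of $(C_S,C_R)$ that are increasing in $C_S$ and decreasing in $C_R$ have nonnegative covariance.
\end{theorem}

Fix a regular percolation, a terminal $a$ and an edge $e=av$ with $v\notin T$. Let $p=p_e$ vary over $[0,1]$, and let primes denote derivatives in $p$, taken at $p\in(0,1)$. Every probability is an affine function of $p$. The event that all terminals lie in different clusters has positive probability for all $p\in[0,1]$. For disjoint nonempty sets $S,R\subseteq T\setminus\{a\}$, define the \emph{rates}
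\[
r_S=-(\log I_S)',\qquad r_{S,R}=-\big(\log\mu(D_S\cap D_R)\big)' .
\]
Since the probabilities are affine,
\begin{equation}\label{eq:second}
(\log I_S)''=-r_S^2,\qquad \big(\log\mu(D_S\cap D_R)\big)''=-r_{S,R}^2 .
\end{equation}

Once the rates are written as conditional probabilities, the next lemma is contained in the proof of \cite[Lemma 2]{KN}. We repeat the short argument.

\begin{lemma}\label{lem:rates}
The rates are nonnegative, and $r_S+r_R\le r_{S,R}\le r_{S\cup R}$.
\end{lemma}

\begin{proof}
Put $M=D_S\cap D_R$. Suppose that $D_S$ holds and $e$ is closed. Opening $e$ merges the clusters of $a$ and $v$, so it destroys $D_S$ exactly when $v\lr S$. Moreover, the event $D_S\cap\{v\lr S\}$ forces $e$ to be closed. Therefore $-(1-p)I_S'=\mu(D_S,\,v\lr S)$. The same reasoning applies to $M$, with $S\cup R$ in place of $S$. On $M$ the events $v\lr S$ and $v\lr R$ are disjoint. Hence
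\[
(1-p)\,r_S=\mu(v\lr S\mid D_S),\qquad
(1-p)\,r_{S,R}=\mu(v\lr S\mid M)+\mu(v\lr R\mid M).
\]

The event $M$ is the intersection of $D_S$ with $\{R\nlr T\setminus(S\cup R)\}$, which is decreasing in $C_{T\setminus S}$. The event $v\lr S$ is increasing in $C_S$. Theorem~\ref{thm:BHK} gives $\mu(v\lr S\mid D_S)\le\mu(v\lr S\mid M)$. Adding the analogous bound for $R$ proves the first inequality.

The event $M$ is also the intersection of $D_{S\cup R}$ with $\{S\nlr R\}$, which is decreasing in $C_{S\cup R}$. Theorem~\ref{thm:BHK} now gives $\mu(v\lr S\cup R\mid M)\le\mu(v\lr S\cup R\mid D_{S\cup R})$, which is the second inequality.
\end{proof}

\begin{lemma}\label{lem:induction}
Let $F$ be a continuous function on the set of laws that give positive probability to the partition of $T$ into singletons. Suppose that for every regular percolation:
\begin{itemize}
\item[(a)] if all neighbors of $a$ are terminals, then $I_a\ge F$;
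\item[(b)] for each edge $av$ with $v\notin T$, the function $F$ is twice differentiable in $p_{av}\in(0,1)$, and $F''\ge0$ wherever $F>0$.
\end{itemize}
Then $I_a\ge F$ for every regular percolation.
\end{lemma}

\begin{proof}
Induct on the number of edges. By (a), we may assume that there is an edge $av$ with $v\notin T$. Setting its parameter to $0$ or $1$ amounts to deleting or contracting it, and both operations give a regular percolation with fewer edges. So $F-I_a\le0$ at both ends of $[0,1]$. Suppose that $F-I_a$ is positive somewhere, and take a maximal open interval on which it is positive. There $F>0$ and $I_a$ is affine, so $F-I_a$ is convex by (b). It also vanishes at both ends of the interval, which is a contradiction.
\end{proof}

\section{Simulating hyperedges of size at least 4}\label{sec:four}

\begin{theorem}\label{thm:four}
Every bond percolation with terminals $a,b,c,d$ satisfies
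\begin{equation}\label{eq:four}
I_{ab}\,I_{ac}\,I_{ad}\;\le\;I_a\,I_b\,I_c\,I_d .
\end{equation}
\end{theorem}

\begin{proof}
We may assume regularity. Since $I_{ab}=I_{cd}$, $I_{ac}=I_{bd}$ and $I_{ad}=I_{bc}$, it suffices to apply Lemma~\ref{lem:induction} to
\[
F=\frac{I_{bc}\,I_{bd}\,I_{cd}}{I_b\,I_c\,I_d}.
\]

Suppose that all neighbors of $a$ are terminals. For $s\in\{b,c,d\}$, let $q_s$ be the probability that all edges between $a$ and $s$ are closed. Let $m_s$ be the probability that $s$ is joined to neither of the other two of $b,c,d$ in the graph with $a$ removed. Then $I_d=q_dm_d$ and $I_{bc}=q_bq_cm_d$, and likewise for the other indices. So $F=q_bq_cq_d=I_a$, which gives (a).

For (b), put
\[
k_b=r_{cd}-r_c-r_d,\qquad k_c=r_{bd}-r_b-r_d,\qquad k_d=r_{bc}-r_b-r_c .
\]
These numbers are nonnegative by Lemma~\ref{lem:rates}. By \eqref{eq:second},
\begin{align*}
F''/F&=(r_{bc}+r_{bd}+r_{cd}-r_b-r_c-r_d)^2-r_{bc}^2-r_{bd}^2-r_{cd}^2+r_b^2+r_c^2+r_d^2\\
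&=2(r_bk_b+r_ck_c+r_dk_d)+2(k_bk_c+k_bk_d+k_ck_d)\;\ge\;0 .\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{cor:four}
A hyperedge percolation in which some hyperedge of size at least $4$ has positive weight is not approximately simulated by bond percolation.
\end{corollary}

\begin{proof}
Split the vertices into four classes $a,b,c,d$, each meeting that hyperedge. An approximate simulation would imply \eqref{eq:four} for these classes, by Remark~\ref{rem:glue}.

Now use \eqref{eq:cut}. A hyperedge that meets $1$, $2$, $3$ or $4$ classes is counted $0$, $2$, $3$ or $4$ times, respectively, in $-\log(I_aI_bI_cI_d)$. It is counted $0$, $2$, $3$ or $3$ times in $-\log(I_{ab}I_{ac}I_{ad})$. Hence
\[
\log\frac{I_{ab}I_{ac}I_{ad}}{I_aI_bI_cI_d}=\sum_{e\text{ meets all four classes}}J_e>0,
\]
contrary to \eqref{eq:four}.
\end{proof}

\begin{remark}\label{rem:MMI}
If $p_e=1-e^{-Nc_e}$ and $N\to\infty$, then $-\frac1N\log I_S$ tends to the minimum cut between $S$ and $T\setminus S$ for the capacities $c_e$. In this limit \eqref{eq:four} becomes a known inequality for minimum cuts, the monogamy of mutual information of Hayden, Headrick and Maloney \cite{HHM}; see \cite{BNO} for its formulation on graphs.
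\end{remark}

\section{Simulating 3-hyperedges: bounds on the weight}\label{sec:three}

For terminals $a,b,c$ we write
\[
x=I_a,\qquad y=I_b,\qquad z=I_c,\qquad t=\mu(a|b|c)=\mu(D_b\cap D_c).
\]
These numbers determine the terminal law, because $\mu(a|bc)=x-t$, $\mu(ac|b)=y-t$ and $\mu(ab|c)=z-t$. We abbreviate $r=r_{b,c}=-t'/t$. The rates of $x,y,z$ are $r_{bc},r_b,r_c$, respectively, and Lemma~\ref{lem:rates} reads
\begin{equation}\label{eq:rates}
r_b,r_c\ge0,\qquad r_b+r_c\le r\le r_{bc}.
\end{equation}

\begin{definition}
The \emph{weights} of a law on three terminals with $t>0$ are
\[
J_{bc}=\log\frac xt,\qquad J_{ac}=\log\frac yt,\qquad J_{ab}=\log\frac zt,\qquad J_{abc}=\log\frac{t^2}{xyz}.
\]
\end{definition}

The four weights add up to $-\log t$, and they determine the law. For a hyperedge percolation on $\{a,b,c\}$ they are the weights of the hyperedges, by \eqref{eq:cut}. The three pair weights are always nonnegative. So a law with $t>0$ comes from a hyperedge percolation on $\{a,b,c\}$ exactly when $J_{abc}\ge0$.

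\begin{example}\label{ex:base}
Suppose that all neighbors of $a$ are terminals. Let $q_b,q_c$ be the probabilities that all edges from $a$ to $b$, respectively to $c$, are closed. Let $m$ be the probability of $b|c$ in the graph with $a$ removed. Then $x=q_bq_c$, $y=q_bm$, $z=q_cm$ and $t=q_bq_cm$. So $xyz=t^2$ and $J_{abc}=0$.
\end{example}

\begin{example}\label{ex:star}
Bond percolation with parameter $\frac12$ on the star with leaves $a,b,c$ has $x=y=z=\frac58$ and $t=\frac12$. Its pair weights are $\log\frac54$, and $J_{abc}=\log\frac{128}{125}$. So it exactly simulates a triangle with parameters $\frac15$ together with a $3$-hyperedge of parameter $\frac3{128}$.
\end{example}

\begin{theorem}\label{thm:two}
Every regular bond percolation satisfies $J_{abc}\le\sqrt{J_{ab}J_{ac}}$.
\end{theorem}

\begin{proof}
The right side is the infimum of $AJ_{ac}+BJ_{ab}$ over all $A,B>0$ with $AB=\frac14$. Fix such $A$ and $B$. The inequality $J_{abc}\le AJ_{ac}+BJ_{ab}$ is equivalent to
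\[
x\ge F:=(t/y)^{1+A}\,(t/z)^{1+B}.
\]
We check the conditions of Lemma~\ref{lem:induction}. Condition (a) follows from Example~\ref{ex:base}, where $x=(t/y)(t/z)\ge F$.

For (b), put $u=r-r_b$ and $w=r-r_c$. By \eqref{eq:rates}, $u\ge r_c\ge0$ and $w\ge r_b\ge0$. We have $(\log(t/y))'=-u$ and
\[
(\log(t/y))''=r_b^2-r^2=-u(u+2r_b)\ge-u(u+2w).
\]
The same holds for $t/z$ with $u$ and $w$ exchanged. Therefore
\begin{align*}
F''/F&\ge\big((1+A)u+(1+B)w\big)^2-(1+A)u(u+2w)-(1+B)w(w+2u)\\
&=A(1+A)u^2+B(1+B)w^2-\tfrac32uw\\
&=(Au-Bw)^2+\big(\sqrt A\,u-\sqrt B\,w\big)^2\;\ge\;0 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Clearly (1) implies (2).

Assume (2). By Corollary~\ref{cor:four}, all hyperedges have size at most $3$. Let $a$ and $b$ be two vertices of a hyperedge of size $3$, and glue all the other vertices into one terminal $c$. In the resulting law, $J_{ab}$ is the weight of $\{a,b\}$ in $H$. The weight $J_{abc}$ is the total weight of the hyperedges strictly containing $\{a,b\}$, which is positive. By Remark~\ref{rem:glue} and continuity, this law satisfies the inequality of Theorem~\ref{thm:two}. So $J_{ab}>0$, which proves (3).

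Assume (3). Replace each hyperedge of size $3$ by a star with a new center, keep the hyperedges of size $2$ as edges, and give all edges parameter $\frac12$. The partition of $V$ into clusters is the join of the independent partitions produced by these stars and edges. By Example~\ref{ex:star}, its law is that of a hyperedge percolation on $H$. Each triple has parameter $\frac3{128}$, and a pair lying in $m$ triples has parameter $1-\frac12(\frac45)^m$. This proves (1).
\end{proof}

We now show that Theorem~\ref{thm:two} is sharp. The examples are nearly critical binary trees rooted at $a$, with every leaf joined to $b$ and to $c$.

\begin{proposition}\label{prop:sharp}
For every $J>0$, the supremum of $J_{abc}$ over regular bond percolations with $J_{ab}=J_{ac}=J$ equals $J$.
\end{proposition}

\begin{proof}
When two graphs are placed in parallel, meaning that they share only the terminals, the numbers $x,y,z,t$ multiply. So the weights add.

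Fix $j>0$ and put $\xi=e^j$. Since $\mu(b|c)=t+\mu(ab|c)+\mu(ac|b)$, the condition $J_{ab}=J_{ac}=j$ is equivalent to
\begin{equation}\label{eq:balanced}
\frac{\mu(ab|c)}{\mu(b|c)}=\frac{\mu(ac|b)}{\mu(b|c)}=\frac{\xi-1}{2\xi-1}.
\end{equation}
Let $G_0$ consist of the edges $ab$ and $ac$, both of weight $j$. To build $G_{n+1}$, place two copies of $G_n$ in parallel. Then attach a new vertex, which becomes the terminal $a$, to the old $a$ by an edge of parameter
\[
\lambda=\frac{2\xi^2-1}{(2\xi-1)(\xi+1)}\in(0,1).
\]
If $G_n$ satisfies \eqref{eq:balanced}, the first step turns both ratios into $(\xi^2-1)/(2\xi^2-1)$, and the second multiplies them by $\lambda$. So every $G_n$ satisfies \eqref{eq:balanced}.

The value $x_n$ of $x$ in $G_n$ obeys $x_0=\xi^{-2}<1$ and $x_{n+1}=1-\lambda+\lambda x_n^2$. This map is increasing and convex on $[0,1]$, with fixed points $1$ and $\xi/(2\xi^2-1)<1$. So $x_n$ converges to the smaller one, and
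\[
J_{abc}(G_n)=-\log x_n-2j\;\longrightarrow\;\log(2e^{2j}-1)-3j=j+O(j^2).
\]
Take $j=J/N$ and place $N$ copies of $G_n$ in parallel. Then $J_{ab}=J_{ac}=J$, and $J_{abc}$ tends to $J$ as first $n\to\infty$ and then $N\to\infty$. Theorem~\ref{thm:two} gives the matching upper bound.
\end{proof}

When the third side is light, more is true. The next inequality has the shape of Gladkov's bound $\mu(abc)^2\le8\mu(ab)\mu(ac)\mu(bc)$ \cite[Theorem 1.1]{Gla}. Unlike that bound, it has a right side that vanishes as soon as $\mu(ab|c)=0$.

\begin{theorem}\label{thm:three}
Every regular bond percolation satisfies $J_{abc}\le\sqrt{2J_{ab}J_{ac}J_{bc}}$.
\end{theorem}

\begin{proof}
Here the terminal at which we vary an edge has to depend on the law, so we use an extremal counterexample in place of Lemma~\ref{lem:induction}.

Put $\Psi=\sqrt{2J_{ab}J_{ac}J_{bc}}$. If a regular percolation has $J_{abc}>\Psi$, then Theorem~\ref{thm:two}, applied to all orderings of the terminals, shows that all four weights lie in $(0,\frac12)$. In particular $t>e^{-2}$.

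Take a graph with the fewest edges that carries a counterexample. Maximize $J_{abc}-\Psi$ over the compact set of parameters $(p_e)\in[0,1]^E$ with $t\ge e^{-2}$. The maximum is positive. No parameter of a maximizer is $0$ or $1$. Otherwise, deleting and contracting the corresponding edges would give a smaller regular counterexample, the terminals remaining distinct because $t>0$. So the maximizer is a regular counterexample, and it is an interior point of the set.

Name the terminals so that $J_{bc}$ is the largest pair weight. Since $J_{abc}>0$, Example~\ref{ex:base} shows that there is an edge $av$ with $v\notin T$. We vary its parameter and put
\[
u=J_{ac}'=r-r_b,\qquad w=J_{ab}'=r-r_c,\qquad \nu=-J_{bc}'=r_{bc}-r .
\]
By \eqref{eq:rates}, these numbers are nonnegative and $0\le r\le u+w$. Let $Lf=f''-2rf'$. By \eqref{eq:second}, each pair weight $J$ satisfies $LJ=-(J')^2$, and $L(-\log t)=-r^2$. Since the four weights add up to $-\log t$,
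\begin{equation}\label{eq:Jabc}
J_{abc}'=r-u-w+\nu\le\nu,\qquad LJ_{abc}=u^2+w^2+\nu^2-r^2\ge\nu^2-2uw .
\end{equation}

Put $\alpha=u/J_{ac}$, $\beta=w/J_{ab}$, $\gamma=\nu/J_{bc}$ and $\theta=\Psi/(2J_{bc})$. At the maximizer,
$\frac12\Psi(\alpha+\beta-\gamma)=\Psi'=J_{abc}'\le J_{bc}\gamma$, which means that
\begin{equation}\label{eq:gamma}
\gamma\ge\frac{\theta}{1+\theta}\,(\alpha+\beta).
\end{equation}
For a pair weight $J$ we have $L\log J=-(1+J)(J'/J)^2$. Also $L\Psi/\Psi=L\log\Psi+(\Psi'/\Psi)^2$. Hence
\begin{align*}
-L\Psi/\Psi&=\tfrac12\big((1+J_{ac})\alpha^2+(1+J_{ab})\beta^2+(1+J_{bc})\gamma^2\big)-\tfrac14(\alpha+\beta-\gamma)^2\\
&\ge\tfrac12(\alpha+\beta)\gamma+\tfrac12\big(J_{ac}\alpha^2+J_{ab}\beta^2\big)\\
&\ge\Big(\frac{2\theta}{1+\theta}+\sqrt{J_{ab}J_{ac}}\Big)\alpha\beta ,
\end{align*}
where the last step uses \eqref{eq:gamma} and the inequality of arithmetic and geometric means. Because $J_{bc}$ is the largest pair weight, $\sqrt{J_{ab}J_{ac}}\ge J_{ab}J_{ac}/J_{bc}=2\theta^2$. Moreover, $\frac1{1+\theta}+\theta\ge1$ and $\theta\Psi=J_{ab}J_{ac}$. So
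\[
-L\Psi\ge2\theta\Psi\alpha\beta=2uw .
\]

The first derivative of $J_{abc}-\Psi$ vanishes at the maximizer. Together with \eqref{eq:Jabc}, this gives
\[
0\ge(J_{abc}-\Psi)''=L(J_{abc}-\Psi)\ge\nu^2 .
\]
So $\nu=0$. Then $u=w=0$ by \eqref{eq:gamma}, hence $r=0$, and all the rates vanish. The affine functions $x,y,z,t$ therefore do not depend on $p_{av}$. Deleting the edge $av$ gives a smaller counterexample, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
The weights are continuous where $t>0$, so Theorems~\ref{thm:two} and~\ref{thm:three} hold for every approximately simulated hyperedge percolation on $\{a,b,c\}$. This gives the inequality. Proposition~\ref{prop:sharp} gives the optimality, since a law with $J_{abc}>h>0$ is the law of a hyperedge percolation.
\end{proof}

\section{Simulating 3-hyperedges: one rare partition}\label{sec:log}

We keep the notation $x,y,z,t,r$ of Section~\ref{sec:three}, and put
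\[
\delta=\mu(ab|c)=z-t,\qquad Y=\mu(b|c)=y+\delta .
\]

\begin{theorem}\label{thm:log}
Every regular bond percolation satisfies
\begin{equation}\label{eq:log}
t-xy\;\le\;\delta\log\frac{z^3\,Y}{\delta^4},
\end{equation}
where the right side is read as $0$ when $\delta=0$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:induction} to
\[
F=\frac{t-\delta\Lambda}{y},\qquad\text{where}\quad\Lambda=3\log\frac z\delta+\log\frac Y\delta .
\]
Both logarithms are nonnegative, and $F$ is continuous with the stated convention. If all neighbors of $a$ are terminals, Example~\ref{ex:base} gives
\[
t-xy=t-\frac{t^2}z=\delta\Big(1-\frac\delta z\Big)\le\delta\log\frac z\delta\le\delta\Lambda .
\]
This is condition (a).

For (b), note that $\delta$ is a nonnegative affine function of $p=p_{av}$. If it vanishes identically, then $z=t$, so $r_c=r$, and $r_b=0$ by \eqref{eq:rates}. In that case $y$ is constant and $F=t/y$ is affine. Otherwise $\delta>0$ on $(0,1)$. Fix a point of $(0,1)$ where $F>0$, and put
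\[
\varepsilon=\frac\delta t,\qquad u=\Big(\log\frac\delta z\Big)',\qquad w=\Big(\log\frac\delta Y\Big)' .
\]
Differentiating $\delta/z=1-t/z$ gives $\varepsilon u=r-r_c$. So \eqref{eq:rates} implies
\begin{equation}\label{eq:rb}
0\le r_b\le\varepsilon u .
\end{equation}

For any positive affine function $g$, one has $\big(\delta\log(g/\delta)\big)''=-\delta\,(\delta'/\delta-g'/g)^2$. Differentiating $yF=t-\delta\Lambda$ twice and using $y'=-r_by$, we get
\begin{equation}\label{eq:F2}
yF''=\delta(3u^2+w^2)+2r_b\,yF' .
\end{equation}
If $F'\ge0$, this is nonnegative. So assume $F'<0$.

To compute $F'$, write $F=\frac\delta y\big(\frac t\delta-\Lambda\big)$. From $y/\delta=Y/\delta-1$ and $t/\delta=z/\delta-1$ we find
\[
\Big(\log\frac\delta y\Big)'=\frac Yy\,w,\qquad \Big(\frac t\delta\Big)'=-\frac z\delta\,u,\qquad \Lambda'=-3u-w .
\]
Therefore
\[
yF'=(t-\delta\Lambda)\frac Yy\,w-zu+\delta(3u+w)=t\big(mw-(1-2\varepsilon)u\big),
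\qquad\text{where}\quad m=\varepsilon+(1-\varepsilon\Lambda)\frac Yy .
\]
Since $F'<0$, replacing $r_b$ by its upper bound from \eqref{eq:rb} can only decrease the right side of \eqref{eq:F2}. As $\varepsilon t=\delta$, this gives
\begin{equation}\label{eq:form}
yF''\ge\delta\big((1+4\varepsilon)u^2+2muw+w^2\big).
\end{equation}

It remains to show that $0\le m\le1$. The assumption $F>0$ says that $1-\varepsilon\Lambda>0$, so $m>0$. Since $y\ge t$, we have $Y/y\le1+\varepsilon$. Finally, $\Lambda\ge3\log(1+1/\varepsilon)\ge3/(1+\varepsilon)$. Hence
\[
m\le\varepsilon+(1-\varepsilon\Lambda)(1+\varepsilon)\le\varepsilon+(1+\varepsilon)-3\varepsilon=1-\varepsilon .
\]
So the quadratic form in \eqref{eq:form} is nonnegative, and (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Let $\mu$ be regular. The events $ac$ and $bc$ have the same covariance as their complements. The complements have probabilities $x+\delta$ and $y+\delta$, and their intersection has probability $z$. Using \eqref{eq:log} and $\log Y\le Y-1$, we get
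\begin{equation}\label{eq:cov}
\mu(abc)-\mu(ac)\mu(bc)=t-xy+\delta(1-x-Y)\le\delta\log\frac{z^3}{\delta^4}\le4\delta\log\frac1\delta .
\end{equation}
The bound by $4\delta\log(1/\delta)$ passes to limits. So it holds for all bond percolations, and for all approximately simulated laws.

For the lower bound, take a path on $n$ vertices from $a$ to $b$ with parameters $p$, and join each of its vertices to $c$ by an edge of parameter $1-p$. It is computed in \cite[Section 5 of the arXiv version]{GPZ} that
\[
\mu(ab|c)=p^{2n-1},\qquad \mu(ac)=\mu(bc)=\frac{1-p^{2n}}{1+p},\qquad
\mu(abc)=\frac{1-p^{2n}}{(1+p)^2}+n\,\frac{1-p}{1+p}\,p^{2n-1}.
\]
Choosing $p=\delta^{1/(2n-1)}$, we obtain $\Delta(\delta)\ge n\frac{1-p}{1+p}\,\delta$. As $n\to\infty$, the right side tends to $\frac14\delta\log(1/\delta)$.
\end{proof}

This settles the simulation problem for every law on three terminals that omits a partition. The law of a single $3$-hyperedge omits three of them.

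\begin{corollary}
Suppose that a law on the partitions of $\{a,b,c\}$ gives probability $0$ to at least one of the five partitions. Then it is approximately simulated by bond percolation if and only if it is the terminal law of a path with two edges whose vertices are $a,b,c$ in some order.
\end{corollary}

\begin{proof}
Let $\mu$ denote such a law, and suppose it is approximately simulated. Harris' inequality for the increasing events $ab$ and $ac\cup bc$ passes to the limit and gives
\[
\mu(abc)\,\mu(a|b|c)\ge\mu(ab|c)\big(\mu(ac|b)+\mu(a|bc)\big).
\]
So in every case one of the partitions with two blocks has probability $0$, say $ab|c$. By \eqref{eq:cov} and Harris' inequality, the events $ac$ and $bc$ are independent. They determine the partition almost surely, so $\mu$ is the law of the path with edges $ac$ and $bc$ of parameters $\mu(ac)$ and $\mu(bc)$. The converse is immediate.
\end{proof}

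\begin{remark}
On an infinite, connected, locally finite graph, let $\tau$ be the probability that $a$ and $b$ lie in the same finite cluster. Glue the complement of a finite set of vertices into $c$, and let that set exhaust the graph. Then \eqref{eq:cov} gives, for all parameters,
\[
\mu(a\lr\infty,\ b\lr\infty)-\mu(a\lr\infty)\,\mu(b\lr\infty)\le4\tau\log(1/\tau).
\]
\end{remark}

\section{Further questions}

Theorem~\ref{thm:conj} determines $\Delta(\delta)$ within a factor of $16$. We have not found the best constant.

\begin{question}
What is the least $C$ such that $\Delta(\delta)\le C\delta\log(1/\delta)$ for all $\delta$? Taking $a=b$ gives $\Delta(\delta)\ge\delta(1-\delta)$, so letting $\delta\to1$ shows that $1\le C\le4$. Is $C=1$?
\end{question}

Theorem~\ref{thm:class} says which hypergraphs can be simulated, but not with which parameters. This remains open even on three vertices, where Proposition~\ref{prop:sharp} gives the supremum of $J_{abc}$ when $J_{ab}=J_{ac}$ and $J_{bc}$ is free.

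\begin{question}
What is the supremum of $J_{abc}$ for given $J_{ab}$, $J_{ac}$ and $J_{bc}$? In particular, can the constant $2$ in Theorem~\ref{thm:three} be lowered? It cannot go below $1$, since a star with parameter $p\to0$ has pair weights asymptotic to $p^2$ and $J_{abc}\sim p^3$.
\end{question}

Minimum cuts with six or more terminals satisfy further linear inequalities \cite{BNO}. Remark~\ref{rem:MMI} suggests the following.

\begin{question}
Does every homogeneous linear inequality that holds for the minimum cuts between sets of terminals also hold for the numbers $-\log I_S$ in bond percolation?
\end{question}

\appendix
\section{Appendix: bounding \texorpdfstring{$\alpha_3$}{alpha3}}\label{app}

The upper bound on $\alpha_3$ in \cite{GZ} is $0.369$. The later inequality \cite[Lemma 1.2]{Gla} still allows the symmetric law with $\mu(abc)=\mu(a|b|c)=0.355$. Theorem~\ref{thm:three} brings the bound below $\frac13$.

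\begin{proposition}
Every bond percolation satisfies $\min\big(\mu(abc),\mu(a|b|c)\big)\le0.331$.
\end{proposition}

\begin{proof}
If not, both probabilities exceed $0.331$ in some regular percolation. Adding an edge $ab$ with a suitable parameter lowers $t$ to exactly $0.331$ and does not decrease $\mu(abc)$. After this change,
\[
x+y+z=1+2t-\mu(abc)\le1.331 .
\]
Let $j$ be the average of the three pair weights. By the inequality of arithmetic and geometric means,
\[
e^j=\frac{(xyz)^{1/3}}t\le\frac{1.331}{0.993},
\]
so $j<0.293$. The same inequality and Theorem~\ref{thm:three} give $J_{abc}\le\sqrt{2j^3}<0.225$. Therefore $-\log t=3j+J_{abc}<1.104$. But $-\log0.331>1.105$, which is a contradiction.
\end{proof}

The exact value of $\alpha_3$ remains unknown. With the example in the appendix of \cite{GZ}, we have $0.29065\le\alpha_3\le0.331$.

\end{document}
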